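\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\title{On real Riemann surfaces of given topological type with many automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a real algebraic curve of genus $g$ with $k$ ovals put $n=g+1-k$. We prove
that every topological type with $k\leq n^{A}$ contains a curve with a real
automorphism of order at least $c_{A}\,n/\log\log n$. This is sharp: in every
large genus, almost no type admits more than $6n/\log\log n$ real
automorphisms, or more than $12g/\log\log g$ complex ones. Thus the linear lower
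bound of Accola and Maclachlan fails on almost every component of the moduli
space of real curves, and we find the order of magnitude that replaces it. With
no restriction on $k$ we obtain the lower bound $c\,n/(\log\log n)^{2}$. The
same results hold for Riemann surfaces with marked points, and they give the
typical order of magnitude of a function introduced by Oikawa in 1956.
\end{abstract}

\section{Introduction}

How symmetric can a Riemann surface be when its topological type is prescribed?
If only the genus $g\geq2$ is given, the answer is linear in $g$: the largest
automorphism group has order at most $84(g-1)$, by Hurwitz, and at least
$8(g+1)$, by Accola \cite{A} and Maclachlan \cite{M}. This is the reason for
studying surfaces with $ag+b$ automorphisms. Bujalance, Costa and Izquierdo
\cite{BCI} classify those with $4g$ automorphisms and list the real forms of the
resulting family, which have $0,1,2,3$ or $g$ ovals. However, real curves of
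genus $g$ have $\lfloor(3g+4)/2\rfloor$ topological types, one for each
component of their moduli space. Can all these types be reached by other linear
expressions $ag+b$? If not, how many automorphisms does a given type allow? We
shall answer the first question in the negative, and the second one, up to a
constant factor, for almost all types in every large genus.

Let $k$ be the number of ovals and put $n=g+1-k$. A real curve with $n\geq3$ has
at most $84(n-2)$ real automorphisms, so lower bounds must be measured against
$n$. We prove that every type with $n\geq16$ and $k\leq n^{A}$ contains a curve
with a real automorphism of order at least
\[
c_{A}\,\frac{n}{\log\log n},
\]
where $A\geq1$ is arbitrary and $c_{A}>0$ depends only on $A$ (Theorem
\ref{Existence}). For $k$ completely arbitrary we obtain an automorphism of
order at least $c\,n/(\log\log n)^{2}$.

The factor $\log\log n$ cannot be removed. For every large $g$, and all types of
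genus $g$ with at most $g\exp(-\frac13\sqrt{\log g})$ exceptions, the largest
order $\mu$ of a group of real automorphisms satisfies
\[
c\,\frac{n}{\log\log n}\leq\mu\leq6\,\frac{n}{\log\log n},
\]
and no curve of the type has more than $12g/\log\log g$ complex automorphisms
(Theorems \ref{Upper} and \ref{Main}). In particular, for any fixed $a>0$, all
the Riemann surfaces of genus $g$ with at least $ag$ automorphisms have together
only $o(g)$ types of real forms.

Linear lower bounds were obtained by May \cite{May} for real curves when the
number of ovals is left free, and by Conder, Maclachlan, Todorovic Vasiljevic
and Wilson \cite{CMTW} when there are no ovals. For the general theory, and for
results on particular types and classes of groups, see \cite{BEGG}. The problem
with prescribed type is older in the orientable setting. Oikawa \cite{O}
introduced the largest order $\nu(h,k)$ of a group of conformal automorphisms of
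a Riemann surface of genus $h$ with $k$ boundary components or, equivalently,
$k$ marked points. It was determined for $h=0$ by Heins \cite{He}, for $h=1$ by
Oikawa, and for $k\leq3$ by Kato \cite{Ka}. We know of no earlier determination
of its size when $h$ and $k$ are both large and unrelated. We show that for each
large $h$ the typical value of $\nu(h,k)$, and also its minimum over
$k\leq h^{A}$, have the order of magnitude $h/\log\log h$ (Theorem
\ref{Marked}).

The Riemann-Hurwitz formula leads to the following arithmetic problem: find $N$,
as large as possible, such that $k$ and $-(g+1)$ are both congruent modulo $N$
to sums of few divisors of $N$. It is related to the conjecture of Erd\H{o}s
\cite{E} that every fraction $a/b<1$ is a sum of $O(\log\log b)$ distinct unit
fractions. After the bound $O(\sqrt{\log b})$ of Vose \cite{V}, that conjecture
has recently been proved in \cite{OA}; see also Bloom and van Doorn \cite{BD}.
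Here two numbers must be represented at once and the common denominator must
have a prescribed size, so the statement of that theorem does not suffice. We
prove what we need directly, in Sections 5 and 6. Section 5 uses ideas that are
familiar from sum-product theory \cite{BKT}, from projection theorems for
fractal sets \cite{Kau} and from finite addition theorems \cite{Sa}.

We do not know whether the lower bound $n/\log\log n$ holds for every $k$ that
exceeds all fixed powers of $n$. In that range we prove it only outside a set of
values of $k$ of upper density at most $\exp(-n^{1/4})$.

\section{Preliminaries}

\subsection{NEC groups and Klein surfaces}

We refer to \cite{BEGG} for this subsection and the next one. An \textit{NEC
group} is a discrete cocompact group $\Lambda$ of isometries of the hyperbolic
plane $\mathbb{D}$. Its signature
\[
(h;\pm;[m_{1},\ldots,m_{r}];\{(n_{11},\ldots,n_{1s_{1}}),\ldots,
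(n_{b1},\ldots,n_{bs_{b}})\})
\]
describes the orbifold $\mathbb{D}/\Lambda$. This orbifold has genus $h$, is
orientable when the sign is $+$, and has $b$ boundary components, cone points of
orders $m_{i}$ and corner points of orders $n_{ij}$. Its area is
$2\pi\Vert\Lambda\Vert$, where
\begin{equation}
\Vert\Lambda\Vert=\alpha h-2+b+\sum_{i}\Big(1-\frac{1}{m_{i}}\Big)
+\frac12\sum_{i,j}\Big(1-\frac{1}{n_{ij}}\Big), \label{area}
\end{equation}
with $\alpha=2$ for the sign $+$ and $\alpha=1$ for the sign $-$. Every
signature for which (\ref{area}) is positive belongs to an NEC group, and then
$\Vert\Lambda\Vert\geq1/84$.

When all the period cycles are empty, $\Lambda$ is generated by rotations
$x_{1},\ldots,x_{r}$, reflections $c_{1},\ldots,c_{b}$, elements
$e_{1},\ldots,e_{b}$, and elements $\gamma_{1},\ldots,\gamma_{\alpha h}$, which
are hyperbolic for the sign $+$ and glide reflections for the sign $-$. The
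defining relations are
\[
x_{i}^{m_{i}}=c_{j}^{2}=[c_{j},e_{j}]=1,\qquad
x_{1}\cdots x_{r}\,e_{1}\cdots e_{b}\,\Pi=1,
\]
where $\Pi=[\gamma_{1},\gamma_{2}]\cdots[\gamma_{2h-1},\gamma_{2h}]$ for the
sign $+$ and $\Pi=\gamma_{1}^{2}\cdots\gamma_{h}^{2}$ for the sign $-$.

A compact Klein surface $S$ of negative Euler characteristic has the form
$\mathbb{D}/\Gamma$, where $\Gamma$ is an NEC group without nontrivial
rotations. Its groups of automorphisms are the quotients $G=\Lambda/\Gamma$,
where $\Lambda$ is an NEC group containing $\Gamma$ as a normal subgroup. The
Riemann-Hurwitz formula reads
\begin{equation}
-\chi(S)=|G|\cdot\Vert\Lambda\Vert. \label{RH}
\end{equation}

\subsection{Real Riemann surfaces and their types}

A \textit{real Riemann surface}, or real curve, is a compact Riemann surface $X$
of genus $g\geq2$ with an anticonformal involution $\sigma$. The components of
the fixed point set of $\sigma$ are the \textit{ovals}. The \textit{type} of
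$(X,\sigma)$ is $(g,k,\varepsilon)$, where $k$ is the number of ovals, and
$\varepsilon$ is $+$ if the Klein surface $S=X/\langle\sigma\rangle$ is
orientable and $-$ otherwise. We always write
\[
n=g+1-k.
\]
The types that occur are $(g,k,+)$ with $1\leq k\leq g+1$ and $n$ even, and
$(g,k,-)$ with $0\leq k\leq g$.

The \textit{real automorphisms} are the conformal automorphisms of $X$ commuting
with $\sigma$. They form a group isomorphic to the automorphism group of $S$,
and $(X,\sigma)$ is recovered from $S$ as its complex double. We denote by
$\mu(g,k,\varepsilon)$ the largest order of this group among the surfaces of
type $(g,k,\varepsilon)$, and by $\mu_{\mathbb{C}}(g,k,\varepsilon)$ the largest
order of the group $\Aut(X)$ of all conformal automorphisms. Clearly
$\mu\leq\mu_{\mathbb{C}}$.

The surface $S$ has $k$ boundary components and $\chi(S)=1-g$. Attaching a disc
to each boundary component gives a closed surface $\widehat{S}$ with
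$\chi(\widehat{S})=2-n$. A group of automorphisms of $S$ extends to a group of
automorphisms of $\widehat{S}$, for a suitable dianalytic structure, which
permutes the $k$ centres of the discs.

\subsection{Sums of divisors}

An integer is an \textit{$(N,\ell)$-sum} if it is a sum of at most $\ell$
positive divisors of $N$. Repetitions are allowed, and $0$ is the empty sum. If
$z$ is an $(N,\ell)$-sum and $D$ divides $M$, then $Dz$ is an $(NM,\ell)$-sum.

We say that a positive integer $N$ is \textit{$\ell$-adapted} to $(n,k)$ if $N$
is even and there are integers $a\geq0$ and $a'$ such that
\[
k-aN\qquad\text{and}\qquad a'N-(n+k)
\]
are both $(N,\ell)$-sums.

The letter $p$ denotes a prime, $\tau(M)$ is the number of divisors of $M$, and
for a real number $z$ we write $\Vert z\Vert$ for its distance to the nearest
integer. The constants in $O(\cdot)$, $\ll$ and $\gg$ are absolute unless a
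subscript indicates otherwise.

\subsection{Results from number theory}

We use the bounds $\prod_{p\leq y}p\leq4^{y}$ and $\pi(y)\geq y/\log y$ for large
$y$. We also use Ingham's theorem \cite{I} that $[W,W+W']$ contains
$(1+o(1))W'/\log W$ primes when $W^{2/3}\leq W'\leq W$ and $W\to\infty$.

Let $T$ be a subset of $\Z/l\Z$, let $T_{j}$ be the set of sums of $j$ elements
of $T$, and let $K$ be the stabilizer of $T_{j}$. Kneser's theorem \cite[Chapter
4]{Na} gives $|T_{j}|\geq j|T+K|-(j-1)|K|$. If $T$ contains $0$ and generates
the group, and $K$ is a proper subgroup, then $|T+K|\geq2|K|$ and so
$|T_{j}|>j|T|/2$. Hence, for a generating set $T$ containing $0$,
\begin{equation}
j|T|\geq2l\quad\text{implies}\quad T_{j}=\Z/l\Z. \label{Kneser}
\end{equation}

Finally we need a standard consequence of van der Corput's method.

\begin{lemma}
\label{Corput}For each $B\geq2$ there is $\eta>0$ with the following property.
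If $W$ is large in terms of $B$ and $W^{3/2}\leq Z\leq W^{B}$, then some integer
$w\in[W,W+W^{1-\eta}]$ satisfies $\Vert Z/w\Vert\leq W^{-\eta}$.
\end{lemma}

\begin{proof}
Let $r\geq2$ and $R=2^{r-1}$. If $f$ is smooth and
$\lambda\leq|f^{(r)}|\ll_{r}\lambda$ on an interval $I$ of length between $1$
and $W$, then by \cite[Theorems 5.9, 5.11 and 5.13]{T}
\[
\sum_{w\in I}\exp(2\pi if(w))\ll_{r}
W\lambda^{1/(2R-2)}+W^{1-2/R}\lambda^{-1/(2R-2)}.
\]
Take $I\subset[W,2W]$ and $f(w)=mZ/w$ with $1\leq m\leq W$. There is an integer
$r$ with $2\leq r\leq B+2$ and $W^{-3/2}\leq mZW^{-r-1}<W^{-1/2}$. For this $r$
the bound is $O_{B}(W^{1-1/(4R)})=O_{B}(W^{1-3\eta})$, where $3\eta=2^{-B-3}$.
By the Erd\H{o}s-Tur\'{a}n inequality, the number of integers $w$ as in the
statement is $2W^{1-2\eta}+O_{B}(W^{1-3\eta}\log W)$, which is positive.
\end{proof}

\section{Group actions and sums of divisors}

The first lemma gives necessary conditions for the existence of an action. The
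second one shows that conditions of the same kind are sufficient.

\begin{lemma}
\label{Necessary}Let $G$ be a group of $N$ automorphisms of a closed Klein
surface of Euler characteristic $-m<0$. Let $b$ be the number of boundary
components of the quotient, and let $d_{1},\ldots,d_{j}$ be the lengths of the
orbits over its cone and corner points. Then each $d_{i}$ divides $N$, and
\[
N\leq84m,\qquad b+j\leq\frac{4m}{N}+8,\qquad
N\mid2(m+d_{1}+\cdots+d_{j}).
\]
If $G$ leaves a set of $k$ points invariant, then
$N\mid2(k-\sum_{i\in I}d_{i})$ for some $I\subset\{1,\ldots,j\}$.
\end{lemma}

\begin{proof}
By (\ref{RH}) we have $m/N=\Vert\Lambda\Vert\geq1/84$. Each boundary component,
cone point or corner point contributes at least $1/4$ to (\ref{area}), which
gives the second inequality. After multiplying (\ref{area}) by $N$, a cone point
contributes $N-d_{i}$, a corner point contributes $N/2-d_{i}$, and the remaining
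terms are multiples of $N$. This gives the first divisibility. The second one
holds because all the other orbits have length $N$ or $N/2$.
\end{proof}

\begin{lemma}
\label{Sufficient}Let $(g,k,\varepsilon)$ be a type. If $N$ is $\ell$-adapted to
$(n,k)$ and $(2\ell+5)N\leq n$, then some real Riemann surface $(X,\sigma)$ of
this type has a real automorphism of order $N$. If $\varepsilon=+$, the
automorphism can be taken to preserve the orientation of
$X/\langle\sigma\rangle$.
\end{lemma}

\begin{proof}
Absorbing the summands equal to $N$ into $a$ and $a'$, we can write
\[
k=aN+d_{1}+\cdots+d_{r},\qquad a'N-(n+k)=d_{1}'+\cdots+d_{s}',
\]
with $a\geq0$, with $r,s\leq\ell$, and with all the $d_{i}$ and $d_{j}'$ proper
divisors of $N$. Put $d_{s+1}'=d_{s+2}'=1$ and define $t$ by
\begin{equation}
Nt=n-2-\sum_{i}(N-d_{i})-\sum_{j}(N-d_{j}'). \label{t}
\end{equation}
Then $t=a'-a-r-s-2$ is an integer. Also $Nt\geq n-(2\ell+2)N$, so $t\geq3$. We
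shall define an NEC group $\Lambda$ with empty period cycles and an epimorphism
$\theta:\Lambda\rightarrow\Z/N\Z$. The generators that are not mentioned are
sent to $0$.

\textbf{Case 1.} $\varepsilon=+$, so that $n$ is even. If $t$ is odd, add to the
list two more divisors $d_{s+3}'=d_{s+4}'=N/2$, which replaces $t$ by $t-1$ in
(\ref{t}). Thus we may assume that $t$ is even and $t\geq2$. Let $\Lambda$ have
genus $t/2+1$, sign $+$, proper periods $N/d_{j}'$, and $r+a$ period cycles.

Since $n$ is even, for each prime $p\mid N$ there is a residue modulo $p$
different from $0$ and from $n$. So there is $w$ such that $w$ and $n-w$ are
both units modulo $N$. Put
\begin{gather*}
\theta(\gamma_{1})=1,\qquad\theta(x_{s+1})=w,\qquad\theta(x_{s+2})=n-w,\\
\theta(x_{j})=d_{j}'\quad(j\neq s+1,s+2),\qquad
\theta(e_{i})=d_{i}\quad(i\leq r).
\end{gather*}
The images of the $x_{j}$ and the $e_{i}$ add up to $n-(n+k)+k=0$, so $\theta$
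is well defined. All the reflections lie in $\Gamma=\ker\theta$. Therefore
$S=\mathbb{D}/\Gamma$ is a branched covering of the orientable surface
$\mathbb{D}/\Lambda$ without folds. It is orientable, and the covering group
preserves its orientation.

\textbf{Case 2.} $\varepsilon=-$. Let $\Lambda$ have genus $t+1$, sign $-$,
proper periods $N/d_{j}'$, and $r+a+1$ period cycles. Put
\begin{gather*}
\theta(\gamma_{1})=1,\qquad\theta(x_{j})=d_{j}',\qquad
\theta(e_{i})=d_{i}\quad(i\leq r),\qquad\theta(c_{r+a+1})=N/2,
\end{gather*}
and choose $\theta(e_{r+a+1})$ so that the long relation is respected. Let
$\Gamma=\ker\theta$. Since $\theta(\gamma_{2})=0$, a one-sided loop of
$\mathbb{D}/\Lambda$ lifts to a closed loop of $S=\mathbb{D}/\Gamma$. Hence $S$
is nonorientable.

In both cases $\theta$ preserves the orders of the $x_{j}$, so $\Gamma$ has no
nontrivial rotations and $\Z/N\Z$ acts on the Klein surface $S$. The boundary of
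$S$ lies over the first $r+a$ boundary components of $\mathbb{D}/\Lambda$. Over
the $i$-th one, the number of components is the index of
$\langle\theta(e_{i})\rangle$. So $S$ has $d_{1}+\cdots+d_{r}+aN=k$ boundary
components. By (\ref{area}), (\ref{RH}) and (\ref{t}),
\[
-\chi(S)=N(t+r+a)+\sum_{j}(N-d_{j}')=n-2+k=g-1.
\]
The complex double of $S$ is the required surface.
\end{proof}

\section{Topological types of Riemann surfaces with large automorphism group}

In this section we show that large groups occur for few types. Let us call
$(N;d_{1},\ldots,d_{j};I)$ an \textit{$m$-datum} if $N\leq84m$,
$0\leq j\leq0.7\log\log m$, the $d_{i}$ are positive divisors of $N$, $I$ is a
subset of $\{1,\ldots,j\}$, and
\[
N\mid2\Big(m+\sum_{i\in I}d_{i}\Big).
\]

\begin{lemma}
\label{Count}For large $m$ there are at most $m\exp(-0.9\sqrt{\log m})$
$m$-data.
\end{lemma}

\begin{proof}
Put $x=84m$, $J=\lfloor0.7\log\log m\rfloor$ and $K=2^{J}\leq(\log m)^{0.49}$.
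There are at most $2K$ data with $N=1$. For $N>1$ write $N=pM$, where $p$ is the
largest prime factor of $N$. Each $d_{i}$ is either a divisor of $M$ prime to
$p$, or $p$ times a divisor of $M$. Record $M$, $j$, $I$, these divisors of $M$,
and which alternative holds for each $i$. For a given $M$ there are at most
$(J+1)(4\tau(M))^{J}$ records. The prime $p$ divides the positive integer
\[
2\Big(m+\sum_{i\in I,\ p\nmid d_{i}}d_{i}\Big)\leq2m+2Jx,
\]
which is determined by the record. So each record leaves $O(\log m)$ choices for
$p$, and the number of data is $O((\log m)^{3}\sum_{M}\tau(M)^{J})$.

Let $y=\exp(\sqrt{\log x})$. If $p>y$ then $M\leq x/y$, and otherwise all the
prime factors of $M$ are at most $y$. We have $\tau(M)^{J}\leq\tau_{K}(M)$, the
number of ordered factorizations of $M$ into $K$ factors. The integers
$M\leq x/y$ therefore contribute at most $(x/y)(1+\log x)^{K}$ to the sum. With
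$\eta=1/\log y$, the others contribute at most
\[
\sum_{M}\tau_{K}(M)\Big(\frac{x}{M}\Big)^{1-\eta}\leq
x^{1-\eta}\prod_{p\leq y}(1-p^{\eta-1})^{-K}
=\frac{x}{y}\exp(O(K\log\log x)),
\]
because $x^{\eta}=y$ and $p^{\eta}\leq\exp(1)$. Since
$K\log\log x=o(\sqrt{\log m})$, the lemma follows.
\end{proof}

\begin{theorem}
\label{Upper}Let $g$ be large. With at most $g\exp(-\frac13\sqrt{\log g})$
exceptions, the types $(g,k,\varepsilon)$ satisfy $k\leq n^{2}$ and
\[
\mu(g,k,\varepsilon)\leq\frac{6n}{\log\log n},\qquad
\mu_{\mathbb{C}}(g,k,\varepsilon)\leq\frac{12g}{\log\log g}.
\]
\end{theorem}

\begin{proof}
Put $g_{0}=g\exp(-0.4\sqrt{\log g})$. It is enough to show that there are
$O(g_{0})$ exceptional values of $k$. We discard those with $n\leq g_{0}$, and
the remaining ones satisfy $k\leq n^{2}$.

\textbf{Case 1.} There is a group of $N>6n/\log\log n$ real automorphisms. Apply
Lemma \ref{Necessary} to its action on $\widehat{S}$, with $m=n-2\leq g-1$. We
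obtain
\[
j\leq\tfrac23\log\log n+8\leq0.7\log\log(g-1).
\]
Adding the two divisibility relations of that lemma gives
\[
N\mid2\Big(g-1+\sum_{i\notin I}d_{i}\Big).
\]
So $N$, the $d_{i}$ and the complement of $I$ form a $(g-1)$-datum. This datum
determines $2k$ modulo $N$, and hence it leaves at most
$2(g+1)/N+1\leq\exp(0.5\sqrt{\log g})$ values of $k$. By Lemma \ref{Count} this
case accounts for $O(g_{0})$ values of $k$.

\textbf{Case 2.} There is $(X,\sigma)$ with $|\Aut(X)|>12g/\log\log g$. Let $G$
be the group of all conformal and anticonformal automorphisms of $X$, of order
$N=2|\Aut(X)|$. Lemma \ref{Necessary}, applied to $X$ with $m=2g-2$, gives
\[
b+j\leq\tfrac13\log\log g+8.
\]
Call \textit{edges} the components of the boundary of $X/G$ with the corner
points removed. There are at most $b+j$ edges, and the image of each oval of
$\sigma$ contains one. Suppose that two ovals of $\sigma$ have points over the
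same point of an edge. Both points have stabilizer $\langle\sigma\rangle$, so an
element of $G$ taking one to the other commutes with $\sigma$. Therefore the
centralizer of $\sigma$ in $G$ has at most $b+j$ orbits on the ovals. Their
lengths $d_{j+1},\ldots,d_{j'}$ divide $N$ and add up to $k$. (They are the
terms in the formula of Gromadzki \cite{G} for the number of ovals.) Now
\[
j'\leq\tfrac23\log\log g+16\leq0.7\log\log(2g-2),
\]
so $(N;d_{1},\ldots,d_{j'};\{1,\ldots,j\})$ is a $(2g-2)$-datum. It determines
$k$, and Lemma \ref{Count} finishes the proof.
\end{proof}

\begin{remark}
Fix $a>0$ and let $g$ be large. Every real form of every Riemann surface of
genus $g$ with at least $ag$ automorphisms has one of the exceptional types of
Theorem \ref{Upper}. This applies to the surfaces of \cite{A}, \cite{M} and
\cite{BCI}, and to all quasiplatonic surfaces, since these have more than $2g-2$
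automorphisms.
\end{remark}

\section{Arithmetic progressions of short sums of divisors}

In this section we construct integers $V$ for which the sums of
$O(\log\log V)$ divisors contain an arithmetic progression whose length is a
fixed power of $V$. Then we move this progression to a prescribed position.

\begin{lemma}
\label{Many}For every large integer $Y$ there are an integer $V_{1}\leq Y^{10}$
and a set $B\subset[1,Y^{11}]$ of at least $Y$ integers, each of which is a
$(V_{1},3\log\log Y)$-sum.
\end{lemma}

\begin{proof}
Let $V_{0}\leq Y^{2}$ be the product of the primes up to $\log Y$, and let
$B_{0}$ be the set of its divisors. Then $T=|B_{0}|=2^{\pi(\log Y)}$ satisfies
$T<Y$ and $\log T\geq\log2\cdot\log Y/\log\log Y$.

Given $B_{i}$, fewer than $|B_{i}|^{4}$ numbers have the form
$(b_{1}-b_{2})/(b_{3}-b_{4})$ with $b_{1},\ldots,b_{4}\in B_{i}$ and
$b_{3}\neq b_{4}$. Choose a positive integer $z_{i}\leq|B_{i}|^{4}$ that is not
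of this form, and put
\[
B_{i+1}=\{b+z_{i}b':b,b'\in B_{i}\}.
\]
Then $|B_{i+1}|=|B_{i}|^{2}$. By induction, $B_{r}$ consists of $T^{2^{r}}$
positive integers, each of them a $(V_{0}z_{0}\cdots z_{r-1},2^{r})$-sum.

Take the least $r$ with $T^{2^{r}}\geq Y$. Then $T^{2^{r}}<Y^{2}$, so
$2^{r}\leq3\log\log Y$ and $z_{0}\cdots z_{r-1}\leq T^{4\cdot2^{r}}\leq Y^{8}$.
Put $B=B_{r}$ and $V_{1}=V_{0}z_{0}\cdots z_{r-1}$.
\end{proof}

\begin{lemma}
\label{Dilates}There is an absolute constant $j_{0}$ with the following
property. Let $Y$ be large and let $B\subset[1,Y^{11}]$ be a set of at least $Y$
integers. Then there are positive integers $z_{1},\ldots,z_{66}\leq Y^{11}$ such
that the sums of $j_{0}$ elements of
\[
\{z_{1}b_{1}+\cdots+z_{66}b_{66}:b_{i}\in B\}
\]
contain an arithmetic progression with at least $Y^{1/2}$ distinct terms.
\end{lemma}

\begin{proof}
Among the nonempty arithmetic progressions $P$ of integers in $[1,Y^{11}]$,
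choose one for which $|B\cap P|/|P|^{1/22}$ is largest. This maximum is at least
$Y/Y^{1/2}$, so $|B\cap P|\geq Y^{1/2}$. Put $D=|P|$, identify $P$ with
$\{0,\ldots,D-1\}$ by an affine map, and let $B'$ be the image of $B\cap P$. The
conclusion is invariant under affine maps, so it is enough to prove it for $B'$.
By the choice of $P$, every finite arithmetic progression $Q$ of integers
satisfies
\[
|B'\cap Q|\leq|B'|\,(|Q|/D)^{1/22}.
\]
Let $\mathbf{b}$ and $\mathbf{b}'$ be independent uniform random elements of
$(B')^{66}$. Conditioning on $\mathbf{b}'$, we obtain
\begin{equation}
\Pr(\mathbf{b}-\mathbf{b}'\in Q^{66})\leq(|Q|/D)^{3}. \label{spread}
\end{equation}

Let $\mathbf{z}$ be uniform in $\{1,\ldots,D\}^{66}$ and independent of
$\mathbf{b}$ and $\mathbf{b}'$. Fix a nonzero value of $\mathbf{b}-\mathbf{b}'$
and write it as $d\mathbf{v}$, where $d\geq1$ and $\mathbf{v}$ is a primitive
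integer vector. Put $m=\max|v_{i}|$, so that $dm<D$. Suppose for instance that
$|v_{66}|=m$. The equation $\mathbf{z}\cdot\mathbf{v}=0$ implies
\[
z_{1}v_{1}+\cdots+z_{65}v_{65}\equiv0\pmod m.
\]
As $\mathbf{v}$ is primitive, this congruence has $m^{64}$ solutions modulo $m$,
and each of them has probability at most $(2/m)^{65}$. The equation then
determines $z_{66}$. So it holds with probability at most $2^{65}/(mD)$.

Let $R\leq D$ be a power of $2$. If $R\leq m<2R$, then $d\leq D/R$ and
$\mathbf{b}-\mathbf{b}'\in Q^{66}$ for $Q=\{dt:|t|<2R\}$. By (\ref{spread}), the
probability that $R\leq m<2R$ is at most $(D/R)(4R/D)^{3}=64R^{2}/D^{2}$, and
the probability that $\mathbf{b}=\mathbf{b}'$ is at most $D^{-3}$. Hence
\[
\Pr(\mathbf{z}\cdot\mathbf{b}=\mathbf{z}\cdot\mathbf{b}')\leq
\frac{1}{D^{3}}+\sum_{R}\frac{64R^{2}}{D^{2}}\cdot\frac{2^{65}}{RD}
\ll\frac{1}{D^{2}}.
\]
Fix a value of $\mathbf{z}$ for which the same bound holds. By the
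Cauchy-Schwarz inequality, the set
\[
\Sigma=\{\mathbf{z}\cdot\mathbf{b}:\mathbf{b}\in(B')^{66}\}\subset[0,66D^{2}]
\]
has $\gg D^{2}$ elements. It also has at least $|B'|\geq Y^{1/2}$ elements.

Translate $\Sigma$ so that its least element is $0$, and divide by the greatest
common divisor of its elements. We get a set $\Sigma'\subset[0,l]$ containing
$0$ and $l$, where $l+1\geq Y^{1/2}$. Its image in $\Z/l\Z$ is a generating set
with $\gg l$ elements. By (\ref{Kneser}) there is an absolute constant $j$ such
that every integer $t$ is congruent modulo $l$ to a sum $t'\in[0,jl]$ of $j$
elements of $\Sigma'$. If $jl\leq t\leq(j+1)l$, then $t-t'$ is a sum of $j+1$
elements of $\{0,l\}$. So these $l+1$ consecutive integers are sums of
$j_{0}=2j+1$ elements of $\Sigma'$. Undoing the affine maps gives the required
progression.
\end{proof}

\begin{proposition}
\label{Block}There is an absolute integer $C\geq16$ with the following property.
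For every integer $H\geq C$ there are positive integers $V,q,u$ such that
\[
q\mid V,\qquad4q(u+H)\leq V\leq H^{C},
\]
and $q(u+t)$ is a $(V,C\log\log H)$-sum for $t=0,1,\ldots,H-1$.
\end{proposition}

\begin{proof}
Apply Lemmas \ref{Many} and \ref{Dilates} with $Y=H^{2}$, and put
$V_{2}=V_{1}z_{1}\cdots z_{66}$. We obtain a progression $v+qt$, $0\leq t<H$,
with $q\geq1$, which consists of $(V_{2},O(\log\log H))$-sums. The numbers
$V_{2}$, $v$ and $q$ are at most $H^{O(1)}$. Choose $r\in\{1,\ldots,q\}$ such
that $v+r=qu$ with $u$ an integer, and take $V=4qr(u+H)V_{2}$.
\end{proof}

We call such a triple $(V,q,u)$ an \textit{$H$-block}.

\begin{lemma}
\label{Stretch}Let $(V,q,u)$ be an $H$-block, and let
$1=D_{0}\leq D_{1}\leq\cdots\leq D_{r}$ be divisors of an integer $M$ with
$D_{i+1}\leq HD_{i}$. Then
\[
qu(D_{0}+\cdots+D_{r})+qt
\]
is a $(VM,(r+1)C\log\log H)$-sum for every integer $t$ with $0\leq t<HD_{r}$.
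\end{lemma}

\begin{proof}
Dividing successively by $D_{r},\ldots,D_{0}$ we get $t=\sum t_{i}D_{i}$ with
$0\leq t_{i}<H$. The number in the statement is $\sum D_{i}\,q(u+t_{i})$.
\end{proof}

In the next lemma it is essential that the factor $F(y)$ is chosen before $N$,
knowing only an approximation $N^{\ast}$ to $N$.

\begin{lemma}
\label{Window}Let $(V,q,u)$ be an $H$-block, where $H=2^{\beta+1}$ is a power of
$2$. Let $e$ and $E$ be integers with $E/2\leq e<E$, and put $N^{\ast}=2^{E}V$.
For every real $y$ with $2^{-e}N^{\ast}\leq y\leq2N^{\ast}$ there is a positive
integer $F(y)\leq V^{2}$ with the following property. If $N$ is a multiple of
$2^{e}VF(y)$ and
\[
N^{\ast}\leq N\leq(1+V^{-2})N^{\ast},
\]
then every multiple of $q$ at distance at most $y/V$ from $y$ is an
$(N,\ell)$-sum, where $\ell\ll(1+E/\beta)\log\log H$.
\end{lemma}

\begin{proof}
Choose an integer $j$ with $E-e\leq j\leq E$ and $2^{j}V\leq y\leq2^{j+1}V$.
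Choose integers $0=j_{0}<j_{1}<\cdots<j_{r}=j$ with $j_{i+1}-j_{i}\leq\beta$ and
$r\leq1+E/\beta$. The number $U=qu\sum_{i}2^{j_{i}}$ is at most $2^{j}V/2$, so
\[
\xi=\frac{y-U-3\cdot2^{j}}{2^{j}V}
\]
lies in $(0,2)$. Apply the greedy algorithm to $\xi$: while the remainder $\rho$
is at least $1/V$, subtract $1/m$, where $m=\lceil1/\rho\rceil\leq V$. Only the
first denominator can be $1$. A denominator $m\geq2$ leaves a remainder smaller
than $1/(m(m-1))$, so the next denominator $m'$ satisfies $m'-1\geq m(m-1)$.
Hence the algorithm produces $s\ll\log\log V\ll\log\log H$ denominators
$m_{1},\ldots,m_{s}$, and the product of the first $s-1$ of them is at most
$m_{s}$. Put $F(y)=m_{1}\cdots m_{s}\leq V^{2}$. By construction
\begin{equation}
y-4\cdot2^{j}<U+\sum_{i=1}^{s}\frac{2^{j}V}{m_{i}}\leq y-3\cdot2^{j}.
\label{greedy}
\end{equation}

Now let $N$ be as in the statement and put $M=N/V$. Define $D(i)=2^{i}$ for
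$0\leq i<E-e$, and $D(i)=M/2^{E-i}$ for $E-e\leq i\leq E$. These numbers divide
$M$, and
\[
2^{i}\leq D(i)\leq(1+V^{-2})2^{i}.
\]
So Lemma \ref{Stretch} applies to $D(j_{0}),\ldots,D(j_{r})$. Moreover $F(y)$
divides $D(j)$, and hence the numbers $VD(j)/m_{i}$ are divisors of $N$ and
multiples of $q$. Put
\[
U'=qu\sum_{i=0}^{r}D(j_{i})+\sum_{i=1}^{s}\frac{VD(j)}{m_{i}}.
\]
Then $U'$ is a multiple of $q$, and every multiple of $q$ in $[U',U'+2^{j}H)$ is
an $(N,\ell)$-sum with $\ell=s+(r+1)C\log\log H$. The number $U'$ exceeds the
middle term of (\ref{greedy}) by an amount between $0$ and $yV^{-2}\leq2^{j}$.
Therefore $y-4\cdot2^{j}<U'\leq y-2\cdot2^{j}$. Since $H\geq8$, the interval
$[U',U'+2^{j}H)$ contains all the numbers at distance at most $2^{j+1}$ from
$y$, and $2^{j+1}\geq y/V$.
\end{proof}

\section{Real Riemann surfaces of a given type with an automorphism of large
order}

\begin{proposition}
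\label{Adapted}For each $A\geq1$ there is a constant $C_{A}$ with the following
property. Let $n$ be large in terms of $A$, and let $n/\log n\leq x\leq n$. If
$0\leq k\leq n^{A}$, then some $N\in[x/4,x]$ is $(C_{A}\log\log n)$-adapted to
$(n,k)$. For given $n$ and $x$, the conclusion with the constant $C_{1}$ also
holds for all $k\geq0$ outside a set of upper density at most $\exp(-n^{1/4})$.
\end{proposition}

\begin{proof}
Let $\eta$ be given by Lemma \ref{Corput} for $B=4A$, and put
$\delta=\min(10^{-3},\eta/10)$. Let $H$ be the largest power of $2$ with
$H^{C}\leq n^{\delta}$, and let $(V,q,u)$ be an $H$-block. Then
$n^{\delta/C}\leq V\leq n^{\delta}$. Choose $E$ such that $N^{\ast}=2^{E}V$ lies
in $(x/4,x/2]$. With these choices, the bound in Lemma \ref{Window} is
$\ell=O_{A}(\log\log n)$. Let $r_{1},r_{2}\in\{1,\ldots,q\}$ satisfy
\[
r_{1}\equiv k,\qquad r_{2}\equiv-(n+k)\pmod q.
\]

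Below we shall choose a number $y_{1}\in[0,2N^{\ast}]$, with $y_{1}>n^{0.4}$
whenever $k>n^{0.4}$. Given $y_{1}$, let $a_{0}$ be the integer for which
\[
y_{2}=a_{0}N^{\ast}-n-y_{1}\in[N^{\ast},2N^{\ast}).
\]
Note that $0<a_{0}\ll\log n$. With the notation of Lemma \ref{Window}, define
\begin{align*}
e&=\lceil E/2\rceil, & N_{0}&=2^{e}VF(y_{2})\,r_{2}\max(k,1)
& &\text{if }k\leq n^{0.4},\\
e&=\lceil2E/3\rceil, & N_{0}&=2^{e}VF(y_{1})F(y_{2})\,r_{1}r_{2}
& &\text{if }k>n^{0.4}.
\end{align*}
In the first line $N_{0}\leq n^{0.91}$. In the second line
$2^{-e}N^{\ast}\leq n^{0.34}$, so $F(y_{1})$ is defined, and
$n^{0.66}\leq N_{0}\leq n^{0.68}$.

We claim that it is enough to find a multiple $N$ of $N_{0}$ and an integer
$a\geq0$ such that
\begin{equation}
N^{\ast}\leq N\leq(1+V^{-2})N^{\ast},\qquad
|k-aN-y_{1}|\leq\frac{y_{1}}{4V}, \label{goal}
\end{equation}
with $a=0$ if $k\leq n^{0.4}$. Such an $N$ is even and lies in $[x/4,x]$. If
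$k\leq n^{0.4}$, then $k$ is zero or a divisor of $N$. If $k>n^{0.4}$, then
$k-aN-r_{1}$ is a multiple of $q$ at distance at most $y_{1}/(4V)+V\leq y_{1}/V$
from $y_{1}$, so Lemma \ref{Window} applies to it. In both cases $k-aN$ is an
$(N,\ell+1)$-sum. Next put $z=(a+a_{0})N-(n+k)$. Then $q$ divides $z-r_{2}$, and
\[
|z-r_{2}-y_{2}|\leq a_{0}(N-N^{\ast})+|k-aN-y_{1}|+r_{2}
\leq\frac{a_{0}N^{\ast}}{V^{2}}+\frac{N^{\ast}}{2V}+V\leq\frac{y_{2}}{V}.
\]
By Lemma \ref{Window}, $z$ is also an $(N,\ell+1)$-sum. This proves the claim.

\textbf{Case 1.} $k\leq n^{0.4}$. Take $y_{1}=k$ and $a=0$, and let $N$ be the
least multiple of $N_{0}$ with $N\geq N^{\ast}$. Then
$N-N^{\ast}\leq n^{0.91}\leq V^{-2}N^{\ast}$, so (\ref{goal}) holds.

\textbf{Case 2.} $n^{0.4}<k\leq n^{1.2}$. Let $a\geq0$ be the least integer with
$k-aN^{\ast}\leq2N^{\ast}$, and put $y_{1}=k-aN^{\ast}$. Let $N$ be the least
multiple of $N_{0}$ with $N\geq N^{\ast}$, so that $N-N^{\ast}\leq n^{0.68}$. If
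$a=0$ then $k-aN=y_{1}$. If $a>0$ then $y_{1}>N^{\ast}$ and
\[
|k-aN-y_{1}|=a(N-N^{\ast})\leq\frac{k}{N^{\ast}}\,n^{0.68}\leq n^{0.89}.
\]
In both situations (\ref{goal}) holds.

For $k>n^{1.2}$ we take $y_{1}=N^{\ast}$ and put $W=N^{\ast}/N_{0}$, so that
$n^{0.31}\leq W\leq n^{0.34}$. It is now enough to find an integer $w$ with
\begin{equation}
W\leq w\leq(1+V^{-2})W,\qquad
\Big\Vert\frac{k}{N_{0}w}\Big\Vert\leq\frac{1}{10V}. \label{w}
\end{equation}
Indeed, let $N=N_{0}w$ and let $a+1$ be the integer nearest to $k/N$. Then
$a\geq0$ and $|k-aN-N^{\ast}|\leq N/(10V)+N^{\ast}/V^{2}\leq N^{\ast}/(4V)$,
which gives (\ref{goal}).

\textbf{Case 3.} $n^{1.2}<k\leq n^{A}$. The number $Z=k/N_{0}=Wk/N^{\ast}$
satisfies $W^{3/2}\leq Z\leq W^{4A}$. Since
$W^{-\eta}\leq n^{-3\delta}\leq V^{-3}$, Lemma \ref{Corput} gives an integer $w$
satisfying (\ref{w}). This completes the proof of the first assertion.

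\textbf{Case 4.} $k>n^{1.2}$ is arbitrary, and the parameters are those for
$A=1$. The numbers $N_{0}$ and $W$ depend on $k$ only through its class modulo
$q$. Fix this class, and then fix the class of $k$ modulo $N_{0}$, which is a
multiple of $q$. By Ingham's theorem the interval in (\ref{w}) contains at least
$n^{0.3}$ primes $w$ that do not divide $N_{0}$. As $k$ runs through its class
modulo $N_{0}$, its residues modulo these primes are independent and uniformly
distributed. For each $w$, the residue of $k$ modulo $w$ determines $k/(N_{0}w)$
modulo $1$, which is thus uniformly distributed over $w$ equally spaced points.
So (\ref{w}) holds with probability at least $1/(5V)-1/w\geq1/(10V)$. The
proportion of $k$ for which it fails for all these primes is at most
$\exp(-n^{0.3}/(10V))\leq\exp(-n^{1/4})$.
\end{proof}

For the remaining values of $k$ we use one block at each scale. The bound
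obtained is of the kind asked for in a question of Erd\H{o}s on practical
numbers (see \cite{EG}, and \cite{BD} for recent work). We claim no novelty for
its arithmetic content.

\begin{proposition}
\label{All}Let $n$ be large and $n/\log n\leq x\leq n$. For every $k\geq0$ some
$N\in[x/4,x]$ is $O((\log\log n)^{2})$-adapted to $(n,k)$.
\end{proposition}

\begin{proof}
By Proposition \ref{Adapted} we may assume that $k>n^{2}$. Put $H_{s}=2^{2^{s}}$.
Let $s_{0}$ be the least $s$ with $H_{s}\geq C$, and let $s_{1}$ be the largest
$s$ with $H_{s}^{C}\leq n^{1/20}$. For $s_{0}\leq s\leq s_{1}$ choose an
$H_{s}$-block $(V_{s},q_{s},u_{s})$. Put $q=q_{s_{1}}$ and define $r_{1},r_{2}$
as in the preceding proof. Then $r_{1}r_{2}\prod_{s}V_{s}\leq n^{1/5}$. Choose
$E$ such that
\[
N=2^{E}r_{1}r_{2}\prod_{s}V_{s}\in(x/2,x],
\]
and note that $2^{E}\geq n^{0.7}$. For each $s$ we define a progression $P_{s}$
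of multiples of $q$, all of which are $(N,O(\log\log n))$-sums. By the
\textit{span} of $P_{s}$ we mean its difference times its number of terms.

For $s<s_{1}$, apply Lemma \ref{Stretch} with $M=H_{s}^{2C}$ and
$D_{i}=H_{s}^{i}$ for $0\leq i<2C$. Multiply the resulting progression by the
integer $N/(V_{s}H_{s}^{2C})$, which is a multiple of $q$, to obtain $P_{s}$.
Its difference is at most $N/H_{s+1}^{C}$, its span is
$q_{s}N/V_{s}\geq N/H_{s}^{C}$, and its first term is at most $N/(2H_{s})$.

For $s=s_{1}$ take $M=N/V_{s}$. As $M=2^{E}M'$ with $M'\leq2^{E}$, the ratios of
consecutive divisors of $M$ are at most $2$. Starting from $D_{0}=1$, let
$D_{i+1}$ be the largest divisor of $M$ not exceeding $H_{s}D_{i}$. We reach
$D_{r}=M$ after $r=O(1)$ steps, because $H_{s}^{2C}>n^{1/20}$, and we have
$D_{i+1}\geq2D_{i}$ at each step. Lemma \ref{Stretch} gives a progression
$P_{s}$ with difference $q$, span at least $N/H_{s}^{C}$ and first term at most
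$N/2$.

The sum $U$ of the first terms of all the $P_{s}$ is at most $N$. Let
$z\in[N,2N]$ be a multiple of $q$. Subtracting from $z-U$ at most
$2H_{s_{0}}^{C}=O(1)$ copies of the divisor $N/H_{s_{0}}^{C}$, which is a
multiple of $q$, we leave a remainder in $[0,N/H_{s_{0}}^{C})$. For
$s=s_{0},\ldots,s_{1}$ in turn, reduce the remainder modulo the difference of
$P_{s}$. Before the step $s$ the remainder is smaller than $N/H_{s}^{C}$, and
hence smaller than the span of $P_{s}$. So the amount subtracted, added to the
first term of $P_{s}$, is a term of $P_{s}$. All the remainders are multiples of
$q$, so the last one is $0$. Since $s_{1}\ll\log\log n$, the number $z$ is an
$(N,O((\log\log n)^{2}))$-sum.

Finally, choose $a\geq0$ and $a'$ such that $k-aN-r_{1}$ and $a'N-(n+k)-r_{2}$
lie in $[N,2N]$. Both are multiples of $q$, and $r_{1}$ and $r_{2}$ divide $N$.
\end{proof}

\begin{theorem}
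\label{Existence}There are constants $c>0$ and $c_{A}>0$, for $A\geq1$, with the
following properties. Let $(g,k,\varepsilon)$ be a type with $n=g+1-k\geq16$.

\begin{enumerate}
\item If $k\leq n^{A}$, some real Riemann surface of this type has a real
automorphism of order at least $c_{A}\,n/\log\log n$.

\item For each $n$, the same conclusion holds with the constant $c_{1}$ for all
$k$ outside a set of upper density at most $\exp(-n^{1/4})$.

\item For every $k$, some real Riemann surface of this type has a real
automorphism of order at least $c\,n/(\log\log n)^{2}$.
\end{enumerate}

If $\varepsilon=+$, these automorphisms can be taken to preserve the orientation
of the quotient Klein surface.
\end{theorem}

\begin{proof}
For bounded $n$ the identity suffices if the constants are small enough, so let
$n$ be large. Let $\ell$ be the bound on the number of divisors given by
Proposition \ref{Adapted} in parts 1 and 2, and by Proposition \ref{All} in part
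3. This bound does not depend on $x$. Apply the proposition with
$x=n/(2\ell+5)\geq n/\log n$. We obtain an $\ell$-adapted integer $N$ with
\[
\frac{n}{4(2\ell+5)}\leq N\leq\frac{n}{2\ell+5},
\]
and Lemma \ref{Sufficient} gives an automorphism of order $N$.
\end{proof}

\begin{theorem}
\label{Main}There is an absolute constant $c>0$ such that, for every large $g$,
all the types of genus $g$ with at most $g\exp(-\frac13\sqrt{\log g})$
exceptions satisfy
\[
\frac{c\,n}{\log\log n}\leq\mu(g,k,\varepsilon)\leq\frac{6n}{\log\log n}.
\]
Moreover, the minimum of $\mu$ and the minimum of $\mu_{\mathbb{C}}$ over the
types of genus $g$ with $k\leq g/2$ both lie between $c\,g/\log\log g$ and
$12g/\log\log g$.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem \ref{Upper}, since some type with
$k\leq g/2$ is not exceptional. All the types in question satisfy $k\leq n^{2}$,
so the lower bounds follow from Theorem \ref{Existence} with $A=2$.
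\end{proof}

\begin{remark}
The lower bounds are attained by cyclic groups. Thus, for almost all types, no
group of real automorphisms is more than a bounded number of times larger than
the largest cyclic one.
\end{remark}

\begin{remark}
The hypothesis $k\leq n^{A}$ is used only to solve (\ref{w}). We do not know
whether it can be removed from part 1 of Theorem \ref{Existence}.
\end{remark}

\section{On the largest automorphism group of a Riemann surface with marked
points}

For $h\geq2$ and $k\geq0$, let $\nu(h,k)$ be the largest order of a group of
conformal automorphisms of a compact Riemann surface of genus $h$ that leaves a
set of $k$ points invariant. By Kerckhoff's theorem \cite{Ke}, this is also the
largest order of a finite subgroup of the mapping class group of genus $h$ with
$k$ unordered marked points.

\begin{theorem}
\label{Marked}There are constants $c>0$ and $c_{A}>0$, for $A\geq1$, such that
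the following statements hold for every large $h$.

\begin{enumerate}
\item The minimum over $0\leq k\leq h^{A}$ satisfies
\[
\frac{c_{A}\,h}{\log\log h}\leq\min_{0\leq k\leq h^{A}}\nu(h,k)
\leq\frac{12h}{\log\log h}.
\]

\item For all $k$ outside a set of upper density at most
$2\exp(-\frac13\sqrt{\log h})$,
\[
\frac{c_{1}\,h}{\log\log h}\leq\nu(h,k)\leq\frac{12h}{\log\log h}.
\]

\item For every $k$ we have $\nu(h,k)\geq c\,h/(\log\log h)^{2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $k=0$ the lower bounds follow from \cite{A} and \cite{M}. For $k\geq1$ apply
Theorem \ref{Existence} to the type $(2h+k-1,k,+)$, for which $n=2h$. The
surface $\widehat{S}$ is orientable of genus $h$, and the automorphism preserves
its orientation and the $k$ centres of the discs. This proves all the lower
bounds.

Suppose now that $N=\nu(h,k)>12h/\log\log h$. Lemma \ref{Necessary}, with
$m=2h-2$, gives $j\leq\frac23\log\log h+8$. Hence
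$(N;d_{1},\ldots,d_{j};\{1,\ldots,j\})$ is a $(2h-2)$-datum. It leaves at most
$2^{j}\leq\log h$ possibilities for $2k$ modulo $N$, and each of them accounts
for at most $2h/N+1\leq\log h$ among any $h$ consecutive values of $k$. By Lemma
\ref{Count}, at most $h\exp(-\frac13\sqrt{\log h})$ among any $h$ consecutive
values of $k$ satisfy $\nu(h,k)>12h/\log\log h$. This gives the upper bounds in
parts 1 and 2.
\end{proof}

\begin{remark}
For fixed $h$, the maximum of $\nu(h,k)$ is $\nu(h,0)$, which lies between
$8(h+1)$ and $84(h-1)$. So marking a typical number of points divides the
largest possible number of automorphisms by a factor of order $\log\log h$.
\end{remark}

\end{document}
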